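\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Lin}{Lin}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
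\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\begin{document}

\title[Components of vertically parametrized systems]{Generic irreducibility and the number of components of vertically parametrized systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feliu, Henriksson and Pascual-Escudero proved that a matrix rank condition decides whether an augmented vertically parametrized system has zeros in the complex torus for generic parameters. For every such system, we determine the number of irreducible components of the generic zero set. It is a sum of lattice indices over the connected components of an explicit graph. We also show that their criterion is the first case of a Lefschetz theorem: if the rank drops in codimension $\kappa\geq1$, then the generic zero set has the cohomology of the torus in all degrees up to $\kappa-2$. In particular, one further rank condition ensures that the system generically generates a prime ideal. These results extend Khovanskii's theorems on the components of sparse systems.
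\end{abstract}

\maketitle

\section{Introduction}

Once a parametric polynomial system is known to have solutions for generic parameters, the next question is how its solution set decomposes. For \term{freely parametrized systems}, in which the supports are fixed and all coefficients are independent, Khovanskii \cite{Kho16} gave a complete answer (see also \cite{Yu16}). The generic zero set in the torus is irreducible if the Newton polytopes of any $k\geq1$ of the equations have a Minkowski sum of dimension greater than $k$. Otherwise, it is empty or its number of components is the mixed volume of a square subsystem.

The steady state equations of reaction networks and the critical equations of sparse polynomials are not of this kind, since their coefficients are linearly dependent. They are \term{augmented vertically parametrized systems} (augmented vertical systems, for short), that is, they can be written as
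\begin{equation}\label{eq:system}
F=\big(C(a\star x^M),\,Lx-b\big)\in\CC[a,b,x^\pm]^{s+\ell},\qquad 1\leq s+\ell\leq n.
\end{equation}
Here $C\in\CC^{s\times m}$ has rank $s$, the columns of $M\in\ZZ^{n\times m}$ are exponent vectors, $L\in\CC^{\ell\times n}$, and $(a,b)\in\CC^m\times\CC^\ell$ are the parameters. If $\ell=0$, then $F$ is a \term{vertical system}. Consider the matrix of linear forms
\begin{equation}\label{eq:Q}
Q(w,h):=\begin{bmatrix}C\diag(w)M^\top\\ L\diag(h)\end{bmatrix},\qquad (w,h)\in\ker(C)\times\CC^n,
\end{equation}
and let
\[\kappa(F):=\text{the codimension of }\{(w,h):\rk Q(w,h)<s+\ell\}\text{ in }\ker(C)\times\CC^n.\]
Over $\CC$, the main theorem of Feliu, Henriksson and Pascual-Escudero \cite[Theorem~3.7]{FHP25} says the following for generic $(a,b)$. The zero set $\VV_{\CC^*}(F_{a,b})\subseteq(\CC^*)^n$ is nonempty if and only if $\kappa(F)\geq1$. All zeros are nondegenerate, so the zero set is smooth of pure dimension $n-s-\ell$, and the ideal $\langle F_{a,b}\rangle$ is radical. (Their matrix is obtained from \eqref{eq:Q} by inverting $h$ and rescaling columns.)

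That theorem leaves open whether the ideal is prime, and more generally what the generic number $N(F)$ of irreducible components is. Our first result shows that larger values of $\kappa(F)$ give primeness, and also control the higher cohomology.

\begin{thmalph}[Theorem~\ref{thm:lefschetz}]\label{A}
Let $F$ be an augmented vertical system with $\kappa:=\kappa(F)\geq1$. For generic $(a,b)$, the restriction map
\[H^q\big((\CC^*)^n,\CC\big)\longrightarrow H^q\big(\VV_{\CC^*}(F_{a,b}),\CC\big)\]
is bijective for $q\leq\kappa-2$ and injective for $q=\kappa-1$. In particular, if $\kappa\geq2$, then $\langle F_{a,b}\rangle\subseteq\CC[x^\pm]$ is prime for generic $(a,b)$.
\end{thmalph}

For $\kappa=1$, this is the nonemptiness statement of \cite{FHP25}. The range of degrees is sharp for every $\kappa$ (Example~\ref{ex:sharp}). The condition $\kappa\geq2$ means that the maximal minors of $Q$ are coprime, and it amounts to a rank condition on a single matrix of polynomial size (Proposition~\ref{prop:toeplitz}). For freely parametrized systems, it is exactly Khovanskii's condition above (Proposition~\ref{prop:free}).

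When $\kappa=1$, the zero set may or may not be irreducible, and Khovanskii's reduction to a square subsystem fails. For instance, the vertical system
\begin{equation}\label{eq:exotic}
\left(\begin{array}{l}
a_1x_1+a_2x_1^{-1}+a_3x_2+a_4x_2^{-1}\\
a_5x_3+a_6x_3^{-1}+a_7x_4+a_8x_4^{-1}\\
a_1x_1+a_3x_2+a_5x_3+a_7x_4+a_9x_5\\
a_1x_1+a_4x_2^{-1}+a_5x_3+a_8x_4^{-1}+a_{10}x_5^{-1}
\end{array}\right)
\end{equation}
generically defines two disjoint curves, but no nontrivial monomial is constant on either of them (Example~\ref{ex:exotic}).

Our main result counts the components with no assumption on the system. Every augmented vertical system can be replaced by a vertical one (Lemma~\ref{lem:reduction}), and $N(F)=0$ if $\ker(C)$ lies in a coordinate hyperplane. In all other cases, we define a finite graph $\Gamma$ whose vertices are certain complete flags of flats of the matroid of $\ker(C)$. To each connected component $P$ of $\Gamma$ we attach a lattice $\Lambda_P\subseteq\ZZ^m$. It is generated by the rows of $M$, the indicator vectors of the flats that occur in $P$, and one explicit vector for each cycle of $P$ (Definition~\ref{def:graph}).

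\begin{thmalph}[Theorem~\ref{thm:count}]\label{B}
Let $F=C(a\star x^M)$ be a vertical system with $\ker(C)\cap(\CC^*)^m\neq\varnothing$. Then
\[N(F)=\sum_{P\in\pi_0(\Gamma)}[\ZZ^m:\Lambda_P].\]
In particular, $\langle F_a\rangle$ is prime for generic $a$ if and only if $\Gamma$ is nonempty and connected and $\Lambda_\Gamma=\ZZ^m$.
\end{thmalph}

If $C$ is real, as it is for reaction networks, it follows that $N(F)$ depends only on $M$ and the oriented matroid of $C$ (Corollary~\ref{cor:real}). We do not know whether $M$ and the underlying matroid suffice, nor whether Theorem~\ref{A} holds with integer coefficients.

Vertical systems are also known as engineered complete intersections \cite{Est24}. Esterov poses the question of their irreducibility in \cite[Problem~1.7]{Est25}, asking for an answer in terms of the matroid, and proves an inductive sufficient condition \cite[Theorem~6.1]{Est25}. Zhizhin \cite{Zhi24} gives other sufficient conditions, valid in any characteristic. Checa and Kaihnsa \cite{CK26} characterize $N(F)>0$ by iterated circuits and flags of flats. For square systems, $N(F)$ is the generic root count, which is computed in \cite{HR25,KKS25}. In that case $\Gamma$ has no edges, and Theorem~\ref{B} is the tropical root count of \cite{HR25}. To our knowledge, no formula for $N(F)$ was available for general vertical systems with $s<n$.

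The two proofs are independent. For Theorem~\ref{A}, we show that the Gauss--Manin connection of the incidence variety is trivial in low cohomological degrees, because it lowers a grading that is bounded below. This extends to higher cohomology the degree argument behind a theorem of Panyushev, Premet and Yakimova \cite[Theorem~1.1]{PPY07} on algebraically closed subalgebras of polynomial rings. The use of depth goes back to the de~Rham--Saito lemma \cite{Sai76}. Related results are known for Milnor fibers \cite{KM75}, for polynomial maps \cite{Bon}, and for sparse systems with full-dimensional Newton polytopes \cite{DK86}. For Theorem~\ref{B}, we use a toric degeneration, following the idea of the parametrizing complex of Helm and Katz \cite{HK12}. The key point is that its strata of dimension at most one can be replaced by zero sets of binomials.

Section~\ref{sec:prelim} contains general results on fibers of morphisms. Section~\ref{sec:vertical} applies them to vertical systems, and ends with examples and special cases.

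\subsection*{Notation and conventions}
We write $\star$ for the coordinatewise product, $x^M$ for the vector of monomials given by the columns of $M$, and $e_A\in\ZZ^m$ for the indicator vector of $A\subseteq[m]:=\{1,\dots,m\}$. The map $\ee(\zeta):=\exp(2\pi\sqrt{-1}\,\zeta)$ is applied coordinatewise. Varieties are complex and may be reducible, cohomology has complex coefficients, and $\pi_0$ denotes the set of connected components. ``Generic'' means in a nonempty Zariski open set.

\section{Preliminaries on fibers of morphisms}\label{sec:prelim}

In this section, we prove a Lefschetz theorem for homogeneous maps, and recall how to count components by degeneration.

\subsection{Homogeneous maps}
We begin with a standard fact on modules over the Weyl algebra.

\begin{lemma}\label{lem:weyl}
Let $\HH$ be a $\CC[a_1,\dots,a_m]$-module with commuting $\CC$-linear operators $\partial_1,\dots,\partial_m$ such that $[\partial_i,a_j]=\delta_{ij}$, and let $\HH^\partial$ be their common kernel. Then the multiplication map $\CC[a]\otimes\HH^\partial\to\HH$ is injective. It is bijective if every $\partial_i$ is locally nilpotent.
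\end{lemma}
\begin{proof}
Suppose that $\sum_\nu a^\nu y_\nu=0$ with $y_\nu\in\HH^\partial$ not all zero. Applying $\partial^\nu$, where $|\nu|$ is maximal subject to $y_\nu\neq0$, gives the contradiction $\nu!\,y_\nu=0$. In the locally nilpotent case, the finite sum $\varpi(y):=\sum_\nu(-a)^\nu\partial^\nu y/\nu!$ lies in $\HH^\partial$ for every $y\in\HH$, and $y=\sum_\nu a^\nu\varpi(\partial^\nu y)/\nu!$.
\end{proof}

The map in the next proposition need not be proper or flat.

\begin{proposition}\label{prop:homogeneous}
Let $X$ be a smooth irreducible affine variety with graded coordinate ring $R=\bigoplus_{d\geq0}R_d$, and let $\Phi=(\phi_1,\dots,\phi_m)\colon X\to\CC^m$ with all $\phi_i\in R_1$. Suppose that the set $\Delta$ where $d\Phi$ is not surjective has codimension at least $k+1$, where $k\geq0$. Then, for generic $a\in\CC^m$, the restriction $H^q(X)\to H^q(\Phi^{-1}(a))$ is bijective for $q<k$ and injective for $q=k$.
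\end{proposition}
\begin{proof}
The map $\Phi$ is smooth on $U:=X\setminus\Delta$. Let $\Omega^\bullet_\Phi$ be its algebraic relative de~Rham complex on $U$, and consider the $\CC[a]$-modules $\HH^q:=\mathbb{H}^q(U,\Omega_\Phi^\bullet)$. We identify the algebraic de~Rham and the singular cohomology of smooth varieties \cite{Gro66}, and use two facts that hold for any smooth morphism to $\CC^m$.
\begin{enumerate}[label=(\alph*)]
\item Filtering $\Omega_U^\bullet$ by the number of factors $d\phi_i$ gives a spectral sequence
\[E_1^{p,q}=\Omega^p_{\CC[a]}\otimes_{\CC[a]}\HH^q\ \Longrightarrow\ H^{p+q}(U).\]
Its $q$-th row is the de~Rham complex of an integrable connection $\sum_i da_i\otimes\partial_i$ on $\HH^q$, the Gauss--Manin connection \cite{KO68}.
\item After inverting a nonzero $g\in\CC[a]$, the modules $\HH^q$ are free of finite rank, and the fiber of $\HH^q$ at a point $a$ with $g(a)\neq0$ is $H^q(U\cap\Phi^{-1}(a))$ \cite[Chapter~III, \S5]{Har75}.
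\end{enumerate}
By generic smoothness, we may assume in (b) that $\Phi^{-1}(a)\subseteq U$ whenever $g(a)\neq0$.

We grade differential forms so that $d$ preserves degrees. The ideal of $\Delta$ is homogeneous, so $U$ is covered by principal open sets of homogeneous functions. Computing with this cover shows that the spectral sequence in (a) is graded. As $da_i$ has degree $1$, the operator $\partial_i$ has degree $-1$.

We claim that $\HH^q$ vanishes in negative degrees if $q<k$. Each $\Omega_X^j$ is locally free, and so has depth at least $k+1$ along $\Delta$. Hence $H^i_\Delta(X,\Omega^j_X)=0$ for $i\leq k$, and $H^i(U,\Omega_U^j)=H^i(X,\Omega_X^j)$ for $i<k$. Since $X$ is affine and $R$ is nonnegatively graded, we find that
\begin{equation}\label{eq:nonneg}
H^i(U,\Omega^j_U)\text{ vanishes in negative degrees for all $i<k$ and all $j$.}
\end{equation}
Let $S^j$ be the $j$-th symmetric power of $\spn_\CC(da_1,\dots,da_m)$, which sits in degree $j$. The exact sequence of vector bundles $0\to S^1\otimes\OO_U\to\Omega^1_U\to\Omega^1_\Phi\to0$ gives the graded Koszul resolution
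\[0\to S^p\otimes\OO_U\to S^{p-1}\otimes\Omega_U^1\to\dots\to\Omega_U^p\to\Omega_\Phi^p\to0.\]
Thus $H^{q-p}(U,\Omega^p_\Phi)$ has a finite filtration whose pieces are subquotients of the spaces $S^j\otimes H^{q-p+j}(U,\Omega_U^{p-j})$ for $0\leq j\leq p$. If $q<k$, these vanish in negative degrees by \eqref{eq:nonneg}. The module $\HH^q$ is in turn filtered by subquotients of the $H^{q-p}(U,\Omega_\Phi^p)$, and the claim follows.

For $q<k$, the operators $\partial_i$ are therefore locally nilpotent on $\HH^q$, and Lemma~\ref{lem:weyl} gives $\HH^q=\CC[a]\otimes(\HH^q)^\partial$. By the Poincar\'e lemma for polynomial forms, $E_2^{p,q}=0$ for $p>0$ and $q<k$. Consequently, the edge map $H^q(U)\to E_2^{0,q}=(\HH^q)^\partial$ is bijective for $q\leq k$. Moreover, $H^q(X)\to H^q(U)$ is bijective for $q\leq 2k$, since $\Delta$ has real codimension at least $2k+2$. Using Lemma~\ref{lem:weyl} again, we see that
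\[\CC[a]\otimes H^q(X)\longrightarrow\HH^q\]
is bijective for $q<k$ and injective for $q=k$. By (b), the same holds for its fiber at a generic $a$, which is the restriction map in the statement.
\end{proof}

\subsection{Components in a degeneration}
The next two lemmas reduce counting components to a question about points and curves.

\begin{lemma}\label{lem:stein}
Let $\V$ be a normal variety, $\V^\circ\subseteq\V$ a dense open subset, and $t\colon\V\to\CC$ a proper morphism whose zero scheme $\V_0$ is a reduced divisor (possibly empty). Then $\V^\circ\cap t^{-1}(t_0)$ has exactly $|\pi_0(\V_0)|$ irreducible components for generic $t_0\in\CC$.
\end{lemma}
\begin{proof}
Components of $\V$ on which $t$ is constant contribute to neither number, so we discard them. In the Stein factorization $\V\to B\to\CC$, the first map is surjective with connected fibers, and $B$ is a smooth curve that is finite over $\CC$. If $B\to\CC$ were ramified at a point over $0$, then $t$ would vanish to order at least two along the fiber of that point. Hence $|\pi_0(\V_0)|$ is the degree of $B\to\CC$, which is the number of connected components of a generic fiber of $t$. Such a fiber is normal, so its connected components are irreducible. Each of them meets $\V^\circ$ for dimension reasons.
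\end{proof}

\begin{lemma}\label{lem:skeleton}
Let $\varnothing=Z^{-1}\subseteq Z^0\subseteq\dots\subseteq Z^d=Z$ be closed subsets of a complete variety $Z$, such that each $Z^j\setminus Z^{j-1}$ is empty or smooth and affine of pure dimension $j$. Then $\pi_0(Z)$ is the quotient of the finite set $Z^0$ obtained by identifying points that lie in the closure of the same component of $Z^1\setminus Z^0$.
\end{lemma}
\begin{proof}
Let $D$ be a component of $Z^j\setminus Z^{j-1}$ with $j\geq1$. It is an affine open subset of the complete irreducible variety $\overline D$. Hence $\overline D\setminus D=\overline D\cap Z^{j-1}$ is nonempty, and it is connected if $j\geq2$ \cite[Corollary~II.6.2]{Har70}. The closures of distinct components meet only in $Z^{j-1}$. It follows that $\pi_0(Z^{j-1})\to\pi_0(Z^j)$ is bijective for $j\geq2$, and is the stated quotient map for $j=1$.
\end{proof}

\section{Components of vertically parametrized systems}\label{sec:vertical}

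\subsection{Reduction to vertical systems}
Given $F$ as in \eqref{eq:system}, let $\widehat F$ be the vertical system with matrices
\[\widehat C=\begin{bmatrix}C&0&0\\0&L&-\mathrm{Id}_\ell\end{bmatrix},\qquad\widehat M=\begin{bmatrix}M&\mathrm{Id}_n&0\end{bmatrix}.\]
Thus $\widehat F=(C(a\star x^M),\,L(a'\star x)-b)$, with parameters $(a,a',b)$.

\begin{lemma}\label{lem:reduction}
The generic zero sets of $F$ and $\widehat F$ agree up to translation in $(\CC^*)^n$. Moreover, $N(\widehat F)=N(F)$ and $\kappa(\widehat F)=\kappa(F)$.
\end{lemma}
\begin{proof}
For $a'\in(\CC^*)^n$, the translation $x\mapsto a'\star x$ maps the zeros of $\widehat F$ at $(a,a',b)$ onto the zeros of $F$ at $(a\star(a')^{-M},b)$, and this map between parameter spaces is dominant. The kernel of $\widehat C$ consists of the vectors $(w,h,Lh)$ with $(w,h)\in\ker(C)\times\CC^n$, and $\widehat C\diag(w,h,Lh)\widehat M^\top=Q(w,h)$.
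\end{proof}

\subsection{The Lefschetz theorem}
We now apply Proposition~\ref{prop:homogeneous} to the parametrization of the incidence variety from \cite[Theorem~3.1]{FHP25}.

\begin{theorem}\label{thm:lefschetz}
Let $F$ be an augmented vertical system with $\kappa:=\kappa(F)\geq1$. The following holds for generic $(a,b)\in\CC^m\times\CC^\ell$:
\begin{enumerate}[label=(\roman*)]
\item The map $H^q((\CC^*)^n)\to H^q(\VV_{\CC^*}(F_{a,b}))$ is bijective for $q\leq\kappa-2$ and injective for $q=\kappa-1$.
\item If $\kappa\geq2$, then $\VV_{\CC^*}(F_{a,b})$ is irreducible and $\langle F_{a,b}\rangle\subseteq\CC[x^\pm]$ is prime.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction}, we may assume that $\ell=0$. Grade the coordinate ring of $X:=\ker(C)\times(\CC^*)^n$ by the degree in the first factor, and consider
\[\Phi\colon X\to\CC^m,\qquad(w,x)\mapsto w\star x^{-M}.\]
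Its entries have degree $1$. The projection $X\to(\CC^*)^n$ is a homotopy equivalence, and it maps $\Phi^{-1}(a)$ isomorphically onto $\VV_{\CC^*}(F_a)$. Up to multiplication by $x^{-M}$, the image of $d\Phi$ at $(w,x)$ is $\ker(C)+\diag(w)M^\top\CC^n$. This equals $\CC^m$ if and only if $C\diag(w)M^\top$ has rank $s$. Hence the critical locus of $\Phi$ has codimension $\kappa$, and (i) is Proposition~\ref{prop:homogeneous} with $k=\kappa-1$.

If $\kappa\geq2$, then the zero set is connected by (i). By \cite[Theorem~3.7]{FHP25}, it is smooth and the ideal is radical. This gives (ii).
\end{proof}

\begin{example}\label{ex:sharp}
The polynomial $a_0+a_1x_1^2+\dots+a_nx_n^2$ has $\kappa=n$. Its generic zero set is a $2^n$-sheeted cover of the complement of $n+1$ general hyperplanes in $\mathbb{P}^{n-1}$. So it is affine of dimension $n-1$ and has Euler characteristic $(-1)^{n-1}2^n$, whereas $\sum_{q<n}(-1)^q\binom nq=(-1)^{n-1}$. The restriction map is therefore neither injective in degree $\kappa$ nor surjective in degree $\kappa-1$.
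\end{example}

\subsection{The graph of flags}\label{subsec:flags}
In this and the next subsection, $F=C(a\star x^M)$ is a vertical system such that $W:=\ker(C)$ meets $(\CC^*)^m$, and $r:=m-s=\dim W$.

A \term{flat} is the set of zero coordinates of a vector in $W$. These are the flats of the dual of the column matroid of $C$, which has rank $r$. A \term{flag} of length $k$ is a chain of flats
\[\F\colon\quad\varnothing=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_k=[m].\]
It is \term{complete} if $k=r$, and its \term{blocks} are the sets $A_i\setminus A_{i-1}$. We associate the following objects with $\F$:
\begin{itemize}
\item The cone $\sigma_\F:=\RR_{>0}e_{A_1}+\dots+\RR_{>0}e_{A_{k-1}}+\RR e_{[m]}$.
\item The torus $T_\F\subseteq(\CC^*)^m$ of vectors that are constant on each block.
\item The $T_\F$-invariant variety $W_\F^\circ:=(W_1\oplus\dots\oplus W_k)\cap(\CC^*)^m$. Here $W_i$ is the projection of $\{w\in W:w|_{A_{i-1}}=0\}$ to the $i$-th block, and has dimension $\rk(A_i)-\rk(A_{i-1})$.
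\item The lattice $\Lambda_\F\subseteq\ZZ^m$ generated by all $e_A$ such that $A$ belongs to a complete flag containing $\F$.
\end{itemize}
For each complete flag $\F$, choose vectors $w^{(1)},\dots,w^{(r)}\in W$ such that $w^{(i)}$ has zero set $A_{i-1}$. Let $c_\F\in(\CC^*)^m$ be the vector that agrees with $w^{(i)}$ on the $i$-th block, and choose $\theta_\F\in\CC^m$ with $\ee(\theta_\F)=c_\F$.

\begin{lemma}\label{lem:coset}
Let $\G$ be a flag of length $r$ or $r-1$. Then:
\begin{enumerate}[label=(\roman*)]
\item The lattice $\Lambda_\G$ is saturated in $\ZZ^m$.
\item The variety $W_\G^\circ$ lies in a single coset $K_\G$ of the torus $\ee(\Lambda_\G\otimes\CC)$, and $\pi_1(W_\G^\circ)\to\pi_1(K_\G)$ is surjective.
\item For every complete flag $\F\supseteq\G$, we have $c_\F\in W_\F^\circ=K_\F\subseteq K_\G$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\G$ is complete, then $W_i$ is the line spanned by the restriction of $c_\G$ to the $i$-th block. So $W^\circ_\G=c_\G\star T_\G$, and all claims follow.

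Otherwise, one $W_i$ is a plane and the others are lines. The coordinates in the $i$-th block are nonzero linear forms on $W_i$. Let $I_1,\dots,I_q$ be their proportionality classes. The flats strictly between $A_{i-1}$ and $A_i$ are the sets $A_{i-1}\cup I_j$. Thus $\Lambda_\G$ is generated by the indicator vectors of the partition of $[m]$ into $I_1,\dots,I_q$ and the other blocks, which proves (i).

The projection of $\bigoplus_jW_j$ to each part of this partition is a line. Let $K_\G$ be the product of these lines with their origins removed. This is a coset of $\ee(\Lambda_\G\otimes\CC)$ that contains $W_\G^\circ$. The kernels of the projections are distinct hyperplanes, and small loops around them map to a basis of $\pi_1(K_\G)$. This proves (ii).

Finally, let $\F$ be obtained from $\G$ by inserting $A_{i-1}\cup I_j$. The two vectors that define $c_\F$ on $I_j$ and on the rest of the $i$-th block both vanish on $A_{i-1}$, so they project into $W_i$. Hence $c_\F\in K_\G$, and (iii) follows because $\Lambda_\F\subseteq\Lambda_\G$.
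\end{proof}

Fix a vector $v\in\ZZ^m$ that lies in none of the finitely many \emph{proper} subspaces of $\RR^m$ of the form $\spn(\sigma_\F)+M^\top\RR^n$. We call a flag $\F$ \term{active} if $\sigma_\F$ meets $v+M^\top\RR^n$. By the choice of $v$,
\begin{equation}\label{eq:transverse}
\spn(\sigma_\F)+M^\top\RR^n=\RR^m\quad\text{for every active flag $\F$.}
\end{equation}
Every flag $\F$ that contains an active flag $\G$ is active. Indeed, $\sigma_\G+M^\top\RR^n$ is an open neighborhood of $v$, so it contains $v-\varepsilon\sum_{A\in\F\setminus\G}e_A$ for small $\varepsilon>0$.

\begin{definition}\label{def:graph}
Let $\Gamma$ be the graph whose vertices are the active complete flags, where $\F$ and $\F'$ are adjacent if $\F\cap\F'$ is an active flag of length $r-1$. For each edge, choose $z_{\F\F'}=-z_{\F'\F}\in\ZZ^m$ with
\begin{equation}\label{eq:z}
\theta_\F-\theta_{\F'}-z_{\F\F'}\in\Lambda_{\F\cap\F'}\otimes\CC,
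\end{equation}
which is possible by Lemma~\ref{lem:coset}(iii). For a connected component $P$ of $\Gamma$, let $\Lambda_P\subseteq\ZZ^m$ be the lattice generated by
\begin{enumerate}[label=(\alph*)]
\item the rows of $M$,
\item the vectors $e_A$, where $A$ is a flat in a vertex of $P$,
\item the sums $z_{\F_0\F_1}+z_{\F_1\F_2}+\dots+z_{\F_j\F_0}$ along the closed walks in $P$.
\end{enumerate}
\end{definition}

In (c), a cycle basis of $P$ suffices. The graph depends on $v$, but the sum in the next theorem does not depend on any of the choices.

\subsection{The main theorem on the number of components}

\begin{theorem}\label{thm:count}
Let $F=C(a\star x^M)$ be a vertical system with $\ker(C)\cap(\CC^*)^m\neq\varnothing$. For generic $a\in\CC^m$, the variety $\VV_{\CC^*}(F_a)$ has exactly
\[N(F)=\sum_{P\in\pi_0(\Gamma)}[\ZZ^m:\Lambda_P]\]
irreducible components, and $\langle F_a\rangle\subseteq\CC[x^\pm]$ is the intersection of their prime ideals.
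\end{theorem}

The proof uses the following description of the wonderful compactification of an arrangement complement \cite{DP95,AK06,Tev07}. The images of the $\sigma_\F$ in $\RR^m/\RR e_{[m]}$ are the relatively open cones of a unimodular fan, the Bergman fan. Its toric variety $\T$ has the orbits $O_\F=(\CC^*)^m/T_\F$. The closure $Y$ of $(W\cap(\CC^*)^m)/\CC^*$ in $\T$ is smooth and projective of codimension $s$. It meets every orbit transversally, and $Y\cap O_\F=W_\F^\circ/T_\F$.

\begin{proof}
The statement on the ideal holds because it is generically radical \cite[Theorem~3.7]{FHP25}. We count the components in five steps, none of which uses the inequality $s\leq n$.

\smallskip
\emph{Step 1: A toric degeneration.} After a monomial automorphism of $(\CC^*)^n$, some rows of $M$ are multiples of $e_{[m]}$, and the remaining rows are linearly independent modulo $e_{[m]}$. The variables of the first kind enter $F$ only through a common monomial factor. Deleting them does not change $N(F)$, $\Gamma$ or the lattices $\Lambda_P$. We may therefore assume that $M^\top\colon\RR^n\to\RR^m/\RR e_{[m]}$ is injective.

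Pull back the product of the Bergman fan and the fan of $\CC$ along the injective map
\[\RR^n\times\RR\to(\RR^m/\RR e_{[m]})\times\RR,\qquad(\xi,\tau)\mapsto(M^\top\xi+\tau v,\,\tau).\]
This gives a toric variety $\T'$, with coordinates $(x,t)$ on its torus, and a proper toric morphism $(\psi,t)\colon\T'\to\T\times\CC$ with $\psi(x,t)=x^M\star t^v$. The relatively open cones of $\T'$ that are not contained in $\{\tau=0\}$ are
\[\delta_\F:=\{(\xi,\tau):\tau>0,\ M^\top\xi+\tau v\in\sigma_\F\},\qquad\F\text{ active},\]
and $\delta_\G$ is a face of $\delta_\F$ if and only if $\G\subseteq\F$. Their orbits $O'_\F$ make up the set $\{t=0\}$. Replacing $v$ by a positive multiple does not change $\Gamma$, so we may assume that every ray with $\tau>0$ contains a lattice point with $\tau=1$. Then the divisor of $t$ on $\T'$ is reduced.

For generic $\alpha\in(\CC^*)^m$, let
\[\V:=\{p\in\T':\alpha\cdot\psi(p)\in Y\}.\]
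Since $Y$ is projective, $t\colon\V\to\CC$ is proper. Its fiber over $t_0\neq0$ meets the torus in the zero set of $F$ at $a=\alpha\star t_0^v$. This curve of parameters passes through the generic point $\alpha$, so the zero set has $N(F)$ components for generic $t_0$.

Let $O'$ be an orbit of $\T'$, and let $O$ be the orbit of $\T$ that contains $\psi(O')$. By Kleiman's theorem \cite{Kle74}, applied to the transitive action of $(\CC^*)^m$ on $O$, the map $\alpha\cdot\psi\colon O'\to O$ is transverse to $Y\cap O$. As a map to $\T$, it is therefore transverse to $Y$. So near any $p\in\V\cap O'$, the variety $\V$ is cut out by $s$ functions whose restrictions to $O'$ have independent differentials. Write the affine chart of $O'$ as $U\times O'$, where $U$ is an affine toric variety with a fixed point. By the Jacobian criterion, the projection from $\V$ to $U$ is smooth at $p$, and it sends $p$ to the fixed point. Smooth morphisms are open, and normality and reducedness lift along them. We conclude that:
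\begin{enumerate}[label=(\alph*)]
\item $\V$ is normal, and the zero scheme $\V_0$ of $t$ is a reduced divisor on it.
\item If $O'\subseteq\overline{O''}$ for an orbit $O''$, then $\V\cap O'\subseteq\overline{\V\cap O''}$. In particular, the intersection of $\V$ with the torus is dense in $\V$.
\item $\V\cap O'$ is empty or smooth of pure codimension $s$ in $O'$.
\end{enumerate}
Lemma~\ref{lem:stein} now gives $N(F)=|\pi_0(\V_0)|$.

\smallskip
\emph{Step 2: The strata of the special fiber.} The complete variety $\V_0$ is the disjoint union of the affine varieties $Z_\F:=\V\cap O'_\F$, for $\F$ active. If $\F$ has length $k$, then \eqref{eq:transverse} gives $\dim O'_\F=m-k$. So $Z_\F$ is smooth of pure dimension $r-k$ by (c). We apply Lemma~\ref{lem:skeleton}, with $Z^j$ the union of the $Z_\F$ for flags of length at least $r-j$. It shows that $\pi_0(\V_0)$ is obtained from the points of the $Z_\F$, for $\F$ a vertex of $\Gamma$, by identifying points that lie in the closure of the same component of some $Z_\G$, for $\G$ active of length $r-1$.

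For any active $\F$, the closure of $\delta_\F$ contains a lattice point with $\tau=1$. Hence the quotient map $\rho_\F\colon(\CC^*)^n\times\{1\}\to O'_\F$ is surjective with connected kernel. The point $\psi(\rho_\F(x))$ is the class of $x^M$ in $O_\F$, so
\begin{equation}\label{eq:strata}
\rho_\F^{-1}(Z_\F)=\{x\in(\CC^*)^n:\alpha\star x^M\in W_\F^\circ\}.
\end{equation}
The components of this set correspond bijectively to those of $Z_\F$.

\smallskip
\emph{Step 3: Passing to binomials.} For $\G$ active of length $r$ or $r-1$, put
\[B_\G:=\{x\in(\CC^*)^n:\alpha\star x^M\in K_\G\}.\]
By \eqref{eq:transverse}, the map $(\CC^*)^n\to(\CC^*)^m/T_\G$ given by $x\mapsto\alpha\star x^M$ is a translate of a surjective homomorphism, and hence a fiber bundle. The sets $\rho_\G^{-1}(Z_\G)\subseteq B_\G$ are its restrictions to the connected manifolds $W^\circ_\G/T_\G\subseteq K_\G/T_\G$. The components of a bundle over a connected manifold correspond to the orbits of the fundamental group of the base on the components of a fiber. By Lemma~\ref{lem:coset}(ii), the two fundamental groups have the same orbits. We obtain a bijection
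\begin{equation}\label{eq:bijection}
\pi_0(Z_\G)\longrightarrow\pi_0(B_\G),
\end{equation}
which sends a component $D$ to the component containing $\rho_\G^{-1}(D)$.

\smallskip
\emph{Step 4: Incidences.} Let $\G\subset\F$ be active flags of lengths $r-1$ and $r$, and let $p\in Z_\F$. By Lemma~\ref{lem:coset}(iii), $\rho_\F^{-1}(p)$ is a component of $B_\F\subseteq B_\G$. We claim that $p$ lies in the closure of exactly one component of $Z_\G$, namely the one that corresponds under \eqref{eq:bijection} to the component of $B_\G$ containing $\rho_\F^{-1}(p)$.

By (b), there is a component $D$ of $Z_\G$ with $p\in\overline D$. Take any such $D$, and let $B$ be the corresponding component of $B_\G$. The kernel of $\rho_\F$ is connected, and $x\mapsto x^M$ maps it into $T_\F\subseteq\ee(\Lambda_\G\otimes\CC)$, so it preserves $B$. Hence $\rho_\F(B)$ is closed in $O'_\F$ and has preimage $B$. The equivariant retraction $\gamma$ of the affine chart of $\delta_\F$ onto $O'_\F$ satisfies $\gamma\circ\rho_\G=\rho_\F$. Thus $\gamma(D)\subseteq\rho_\F(B)$, and by continuity $p=\gamma(p)\in\rho_\F(B)$. This means that $\rho_\F^{-1}(p)\subseteq B$, which determines $D$ and proves the claim.

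It follows that $N(F)$ is the number of classes of components of the sets $B_\F$, for $\F$ a vertex of $\Gamma$, where components of $B_\F$ and $B_{\F'}$ are identified if they lie in the same component of $B_\G$ for an active flag $\G\subseteq\F\cap\F'$ of length $r-1$. The case $\F=\F'$ is allowed.

\smallskip
\emph{Step 5: The lattice count.} Write $\alpha=\ee(\beta)$. Let $\F$ be a vertex of $\Gamma$, and let $\G\subseteq\F$ be active of length $r$ or $r-1$. A point $\ee(\zeta)$, with $\zeta\in\CC^n$, lies in $B_\G$ if and only if
\[\beta+M^\top\zeta\in\theta_\F+z+\Lambda_\G\otimes\CC\quad\text{for some }z\in\ZZ^m.\]
For each $z$, the solutions $\zeta$ form an affine subspace, which is nonempty by \eqref{eq:transverse}. As $\Lambda_\G$ is saturated, these subspaces are indexed by $\ZZ^m/\Lambda_\G$, and they are the components of $\ee^{-1}(B_\G)$. Dividing by $\ZZ^n$ gives
\[\pi_0(B_\G)\cong\ZZ^m/(\Lambda_\G+M^\top\ZZ^n).\]
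By \eqref{eq:z}, using another complete flag $\F'\supseteq\G$ in place of $\F$ replaces the label $z$ by $z+z_{\F\F'}$. Put $z_{\F\F}:=0$. Then $N(F)$ is the number of classes of pairs $(\F,z)$, with $\F$ a vertex and $z\in\ZZ^m$, under the equivalence relation generated by the moves
\[(\F,z)\sim(\F',\,z+z_{\F\F'}+y),\qquad y\in\Lambda_\G+M^\top\ZZ^n,\]
where $\G\subseteq\F\cap\F'$ is active of length $r$ or $r-1$.

Each move stays over a component $P$ of $\Gamma$. Also, $\Lambda_\G$ is the sum of the lattices of the complete flags containing $\G$, all of which are vertices of $P$. Fix a vertex $\F_0$ of $P$. Every pair over $P$ is equivalent to one of the form $(\F_0,z)$, and a sequence of moves from $\F_0$ back to $\F_0$ changes $z$ by an element of $\Lambda_P$. Conversely, each generator of $\Lambda_P$ arises in this way: we either follow a closed walk, or walk to a vertex $\F$, add an element of $\Lambda_\F+M^\top\ZZ^n$, and walk back. So there are exactly $[\ZZ^m:\Lambda_P]$ classes over $P$.
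\end{proof}

\begin{remark}\label{rem:tropical}
The active flags index the cells of the polyhedral complex $\Pi:=\bigcup_\F\sigma_\F\cap(v+M^\top\RR^n)$. In a geometric lattice, the complete flags that contain a given flag are connected to each other by exchanging one flat at a time. Hence $\pi_0(\Gamma)=\pi_0(\Pi)$.
\end{remark}

\subsection{Computational considerations and examples}
Theorem~\ref{thm:count} requires no solving of polynomial systems: activity of a flag is a linear feasibility problem, and the indices come from Smith normal forms. The graph can be exponentially large. This is to be expected, since computing $N(F)$ includes computing mixed volumes, which is \#P-hard \cite{DGH98}. In contrast, the condition $\kappa(F)\geq2$ can be certified by one rank computation at a random point.

\begin{proposition}\label{prop:toeplitz}
Let $F$ be an augmented vertical system and $d:=s+\ell$. Then $\kappa(F)\geq2$ if and only if the matrix \eqref{eq:Q} has two values $Q_0,Q_1$ such that
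\[\rk\begin{bmatrix}Q_0&&\\Q_1&\ddots&\\&\ddots&Q_0\\&&Q_1\end{bmatrix}=d(d+1),\]
where the matrix has $d+1$ block rows and $d$ block columns.
\end{proposition}
\begin{proof}
A closed algebraic cone has codimension at least two if and only if some two-dimensional subspace meets it only at the origin. So $\kappa(F)\geq2$ if and only if some pencil $t_0Q_0+t_1Q_1$ defines a surjection $\OO(d-1)^n\to\OO(d)^d$ on $\mathbb{P}^1$. The block matrix is the induced map on global sections. If it is surjective, then so is the map of sheaves, because $\OO(d)$ is globally generated. Conversely, the kernel of such a surjection is $\bigoplus_i\OO(d-1-\varepsilon_i)$ with $\varepsilon_i\geq0$ and $\sum_i\varepsilon_i=d$. Its first cohomology vanishes, so the map on global sections is surjective.
\end{proof}

\begin{example}
The running example of \cite{FHP25} has
\[C=\begin{bmatrix}1&3&1&0\\0&1&2&1\end{bmatrix},\qquad x^M=(x_1^2x_2^2,\ x_1^2x_3,\ x_3x_4^2,\ x_1x_3x_4).\]
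The complete flags are $\varnothing\subset\{j\}\subset[4]$. The rows of $M$ and $e_{[4]}$ generate the kernel of $f=(0,1,1,-2)\colon\ZZ^4\to\ZZ$. If $f(v)>0$, then $\Gamma$ consists of the isolated vertices $j=2,3$, each of index $1$. If $f(v)<0$, it consists of the vertex $j=4$, of index $2$. Both choices give $N(F)=2$.
\end{example}

\begin{example}\label{ex:cycles}
The generators (c) in Definition~\ref{def:graph} cannot be omitted. Let $W\subseteq\CC^8$ consist of the vectors
\[(u_1,\ u_2,\ u_3,\ u_1+u_2+u_3,\ -u_1+u_2+u_3,\ u_1-u_2+u_3,\ u_1+u_2-u_3,\ u_4),\]
and let the rows of $M$ be a basis of the kernel of the surjection $(f,g)\colon\ZZ^8\to\ZZ^2$, where
\[f=(1,1,1,-1,-1,-1,0,0),\qquad g=(0,0,0,1,1,1,1,-2).\]
The set $\{8\}$ is a block of every complete flag. The rank two flats contained in $[7]$ are $12$, $13$, $23$, $145$, $167$, $246$, $257$, $347$ and $356$.

Suppose that $f(v)<0$. Forgetting the last coordinate identifies $\Pi$ with a negative level set of $f$ in the Bergman fan of the first seven coordinates. This set is connected, because the flats with $f<0$ form the hexagon $4,145,5,356,6,246$. The lattice $\Lambda_\Gamma$ contains $e_{\{1\}}$, $e_{\{4\}}$ and $e_{\{8\}}$, whose images generate $\ZZ^2$. So $N(F)=1$.

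If instead $f(v)>0$, then every vertex of $\Gamma$ has a flat that meets $[7]$ in $\{1\}$, $\{2\}$ or $\{3\}$, and $g$ is even on all of its flats. Without (c), every index would then be even.
\end{example}

The generators (c) are the only part of the formula that is not defined in terms of $M$ and the matroid. They resemble the linking invariant of line arrangements introduced in \cite{AFG17}.

\begin{example}\label{ex:exotic}
We verify the claims about \eqref{eq:exotic}. Let $w_j$ be the term containing $a_j$, and put
\[y=w_1+w_3,\qquad y'=w_5+w_7,\qquad p=a_3a_4-a_1a_2,\qquad q=a_7a_8-a_5a_6.\]
The first two equations give $y(w_1+w_4)=p$ and $y'(w_5+w_8)=q$. The last two then show that $\eta:=y'/y$ satisfies $(1+\eta)(p+q/\eta)=a_9a_{10}$, which generically has two roots. For each root, the corresponding part of the zero set is isomorphic to the curve
\[w_1^2-\Big(y+\frac py\Big)w_1=a_1a_2,\qquad w_5^2-\Big(\eta y+\frac q{\eta y}\Big)w_5=a_5a_6,\qquad y\neq0.\]
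This is a fiber product of two double covers of $\CC^*$. Their branch loci are generically nonempty and disjoint, since $a_1a_2$ and $a_5a_6$ can be varied with $p,q,\eta$ fixed. So the curve is irreducible, and $N(F)=2$. At its points over $y=0$ and $y=\infty$, the orders of $(x_1,\dots,x_5)$ are $(\epsilon,\epsilon,\epsilon',\epsilon',1)$ and $(\epsilon,-\epsilon,\epsilon',-\epsilon',-1)$, for all $\epsilon,\epsilon'\in\{\pm1\}$. These vectors span $\QQ^5$, so no nontrivial monomial is constant on the curve.
\end{example}

\subsection{Freely parametrized systems}
For nonempty finite sets $\mathcal S_1,\dots,\mathcal S_s\subseteq\ZZ^n$, let $\Lin(\mathcal S_i)\subseteq\CC^n$ be the span of the differences of points of $\mathcal S_i$. Put
\[d_I:=\dim\sum_{i\in I}\Lin(\mathcal S_i),\qquad\kappa_0:=\max\Big\{0,\ \min_{\varnothing\neq I\subseteq[s]}\big(d_I-|I|+1\big)\Big\}.\]
By part (i) of the next result, Theorem~\ref{thm:lefschetz}(ii) specializes to Khovanskii's irreducibility theorem. Part (ii) gives a triangular criterion of the kind found by Zhizhin \cite{Zhi24}.

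\begin{proposition}\label{prop:free}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The freely parametrized system with supports $\mathcal S_1,\dots,\mathcal S_s$ has $\kappa=\kappa_0$.
\item Let $F$ be a vertical system, and let $J_1,\dots,J_s\subseteq[m]$ be nonempty sets such that $C_{ij}\neq0$ for $j\in J_i$ and $C_{ij}=0$ for $j\in J_1\cup\dots\cup J_{i-1}$. If $\mathcal S_i$ is the set of columns of $M$ indexed by $J_i$, then $\kappa(F)\geq\kappa_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), the rows $q_1,\dots,q_s$ of $C\diag(w)M^\top$ define a linear surjection $\ker(C)\to\prod_i\Lin(\mathcal S_i)$. For a fixed $\lambda\in\CC^s$ with support $I$, the condition $\sum_i\lambda_iq_i=0$ has codimension $d_I$. Varying $\lambda$ up to scaling gives $\kappa\geq\kappa_0$. Conversely, the rows indexed by $I$ can be viewed as an $|I|\times d_I$ matrix. The locus where they are dependent contains the origin, so it has codimension at most $\max\{0,d_I-|I|+1\}$.

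For (ii), note that the $J_i$ are disjoint, and that rescaling the rows and columns of $C$ does not change $\kappa$. Multiply row $i$ by $\varepsilon^{-i}$, the columns in $J_k$ by $\varepsilon^k$, and all other columns by $\varepsilon^{s+1}$. The limit as $\varepsilon\to0$ is a matrix of rank $s$ whose $i$-th row has support $J_i$, and the proof of (i) applies to it. The degeneracy locus is a cone, so its dimension cannot decrease in the limit.
\end{proof}

\begin{example}
Part (ii) can only give $\kappa\geq2$ when $m\geq3s$, and Theorem~\ref{thm:lefschetz} has no such restriction. Take
\[C=\begin{bmatrix}1&1&1&1&1\\0&1&2&3&4\end{bmatrix},\qquad x^M=(x_1,\ x_2,\ x_3,\ 1,\ x_1x_2x_3).\]
If the rank drops at a nonzero $w\in\ker(C)$, then $\lambda\star w$ is a multiple of $u:=(1,1,1,-2,-1)$ for some nonzero $\lambda$ in the row span of $C$. This multiple is nonzero, since $\lambda$ has at most one zero entry and $w$ has at most two. So $w$ is proportional to $u\star\lambda^{-1}$, and $\sum_ju_j/\lambda_j=0$ leaves finitely many choices of $\lambda$ up to scaling. The degeneracy locus thus lies in finitely many lines of $\ker(C)\cong\CC^3$, and the system is generically irreducible.
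\end{example}

\subsection{Real coefficients and extension to $\CC$}
We end with consequences for the real and affine settings of \cite{FHP25}.

\begin{corollary}\label{cor:real}
Let $F$ be an augmented vertical system with real $C$ and $L$.
\begin{enumerate}[label=(\roman*)]
\item The number $N(F)$ is determined by $M$ and the sign vectors of the real kernels of $C$ and $[\,L\ \ {-\mathrm{Id}_\ell}\,]$.
\item Suppose that $N(F)=1$ and $\ker(C)\cap\RR^m_{>0}\neq\varnothing$. For generic $(a,b)\in\RR^m_{>0}\times\RR^\ell$ such that $F_{a,b}$ has a positive zero, $\langle F_{a,b}\rangle$ is the ideal of all Laurent polynomials that vanish on the positive zeros.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), we may assume that $\ell=0$ by Lemma~\ref{lem:reduction}. The sign vectors determine whether $\ker(C)$ meets the torus. If it does, they determine the flats, and hence $\Gamma$. Choose the vectors $w^{(i)}$ real, and choose $\theta_\F$ with real part in $\{0,\frac12\}^m$. This real part depends only on the signs of the $w^{(i)}$. Since $\Lambda_{\F\cap\F'}$ is saturated, the real part of \eqref{eq:z} determines $z_{\F\F'}$ modulo $\Lambda_{\F\cap\F'}$, and hence it determines each $\Lambda_P$.

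In (ii), the positive zeros are nondegenerate by \cite[Theorem~3.7]{FHP25}, so they form a real manifold of dimension $n-s-\ell$. They are therefore Zariski dense in the irreducible variety $\VV_{\CC^*}(F_{a,b})$, whose ideal is $\langle F_{a,b}\rangle$.
\end{proof}

\begin{remark}
Suppose that $M$ is nonnegative and that each entry of $C(a\star x^M)$ has a constant term with a parameter of its own. By \cite[Theorem~3.19]{FHP25}, for generic $(a,b)$ the ideal generated by $F_{a,b}$ in $\CC[x]$ is radical, and no component of its zero set lies in a coordinate hyperplane. Hence the zero set in $\CC^n$ also has $N(F)$ irreducible components, and this ideal is prime if and only if $N(F)=1$.
\end{remark}

\end{document}
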